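\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newcommand{\F}{{\mathbb{F}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\Q}{{\mathbb{Q}}}
\newcommand{\Oh}{{\mathcal{O}}}
\newcommand{\Eh}{{\mathcal{E}}}
\newcommand{\Th}{{\mathcal{T}}}
\newcommand{\Yh}{{\mathcal{Y}}}
\newcommand{\Zh}{{\mathcal{Z}}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\MM}{\mathfrak{M}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Imm}{Im}
\DeclareMathOperator{\Ker}{Ker}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newenvironment{rem}{\medskip\noindent {\bf Remark.}}{\medskip}
\newenvironment{rems}{\medskip\noindent {\bf Remarks.}}{\medskip}
\begin{document}
\title{Lifting skew fields to characteristic zero}
\author{Claude}
\date{Autonomous unpublished manuscript}
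\begin{abstract}\noindent
Every commutative field of characteristic $p$ is the residue field of a discretely valued field of characteristic zero. We show that for skew fields this is false for every $p$, and that it becomes true after enlarging the skew field. For a skew field $D$, the lifting of the enlargement has uniformizer $p$ and is built from the powers of the kernel of the natural map $\Z\langle D\rangle\to D$.
\end{abstract}
\maketitle

\section{Introduction}
By classical work of Hasse--Schmidt, Teichm\"uller and Witt, every field of characteristic $p$ is the residue field of a complete discrete valuation ring with uniformizer $p$, see \cite{W}, \cite{Co}. Azumaya's lifting theorem \cite{Az} extends this to skew fields of finite dimension over their centre. For a perfect field $R$, Cuntz and Deninger \cite{CD1} obtain the lifting by completing the monoid ring $\Z R$ along the kernel of $\Z R\to R$. They came to this construction from the study of $\F_p$-algebras by means of free noncommutative $\Z$-algebras.

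Several kinds of Witt vectors have been defined for noncommutative rings \cite{H}, \cite{CD2}, \cite{K}, \cite{PS}. They do not decide the question for which Witt vectors were invented: is an arbitrary skew field of characteristic $p$ the residue field of a discretely valued skew field of characteristic zero?

We show that the answer is no for every $p$, even if arbitrary ramification and non-central uniformizers are allowed (theorem \ref{t6}). Given $n$, the counterexample can be chosen to lift modulo $p^n$ and no further. On the other hand, the obstruction always disappears in an extension. Every skew field of characteristic $p$ has a canonical enlargement which lifts with uniformizer $p$ (theorem \ref{t1}). It follows that every specialization from a countably generated free field over $\Q$ to characteristic $p$ is dominated by a discrete valuation (theorem \ref{t5}). This is a noncommutative version of Chevalley's extension theorem. To our knowledge these results are new.

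The positive result starts, like \cite{CD1}, from the kernel $I$ of a presentation, and lemma \ref{t2} a) is the analogue of their key lemma. We then adjoin $p^{-1}I$. Such tube algebras were used for cyclic homology in \cite{CCMT} and, for free algebras, in \cite{MM}. The new observation is that the tube algebra becomes a free ideal ring modulo $p$, so that Cohn's theory of fractions applies. For the construction of valued skew fields under an Ore condition see \cite{L}. The negative result rests on the fact, well known from Serre's use of it, that a supersingular elliptic curve cannot be lifted together with its endomorphisms. The work lies in finding a skew field from any lifting of which one can recover a lifting of the curve.

Rings are associative with $1$. A discrete valuation of a skew field is a valuation with value group $\Z$; we do not treat other value groups. For skew fields we refer to \cite{C1} and \cite{C2}.

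\section{Construction and properties of $S(D)$}
By a \emph{strict $p$-ring} we mean here a $p$-adically complete and separated ring $S$ without $p$-torsion such that $S/pS$ is a skew field. Then $S[1/p]$ is a complete discretely valued skew field of characteristic zero, with uniformizer $p$ and residue field $S/pS$.

A \emph{fir} is a ring in which all left ideals and all right ideals are free of unique rank. A square matrix of size $r$ is \emph{full} if it is not a product of an $r\times(r-1)$ and an $(r-1)\times r$ matrix. We need three results of Cohn, see \cite{C1} \S\S\,2.2, 2.4, 2.6 and 7.5.

\smallskip\noindent
1) Submodules of free modules over a fir are free.\\
2) Let $N$ be a bimodule over a skew field $D$ and $T_D(N)$ its tensor ring. A ring with an exhaustive ascending filtration in degrees $\ge0$ whose associated graded ring is $T_D(N)$ has a weak algorithm, and is therefore a fir. In particular $T_D(N)$ and the free algebras $\F_p\langle X\rangle$ are firs.\\
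3) If one inverts universally all full matrices over a fir, one obtains a skew field containing the fir, its \emph{universal field of fractions}.

\begin{theorem}\label{t1}
Every skew field $D$ of characteristic $p$ embeds into the residue field of a strict $p$-ring. More precisely, let $F$ be a ring without $p$-torsion such that $F/pF$ is a fir, and let $f:F\to D$ be a surjective homomorphism. Then there are a strict $p$-ring $S$, an embedding $D\subset S/pS$ and a homomorphism $F\to S$ lifting $f$.
\end{theorem}

The first assertion follows from the second by taking for $F$ the free ring $\Z\langle D\rangle$ on the set $D$. We write $S(D)$ for the resulting ring.

Set $I=\Ker f$, $\bar F=F/pF$ and $\bar I=I/pF$. Since $p\in I$, the subgroups $T_n=p^{-n}I^n$ of $F[1/p]$ increase with $n\ge0$. Their union $T$ is a ring without $p$-torsion containing $T_0=F$.

\begin{lemma}\label{t2}
a) For $n\ge1$ we have $I^n\cap pF=pI^{n-1}$.\\
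b) The ring $T/pT$ is a fir, and the map $F\to T/pT$ has kernel $I$.
\end{lemma}

\begin{proof}
a) Choose elements $r_j\in I$ whose images form a basis of the right ideal $\bar I$. Then $I=pF+\sum r_jF$, and hence
\[
I^n=pI^{n-1}+\sum_j r_jI^{n-1}\;.
\]
The case $n=1$ is clear. Let $n\ge2$ and $pa\in I^n$, say $pa=pb+\sum r_jc_j$ with $b,c_j\in I^{n-1}$. Reduction modulo $p$ shows that $c_j=pc'_j$, and $c'_j\in I^{n-2}$ by induction. Thus $a=b+\sum r_jc'_j\in I^{n-1}$.

b) Suppose that $a\in I^n$ and $p^{-n}a\in pT_m$ for some $m>n$. Then $p^{m-n-1}a\in I^m$, so $a\in I^{n+1}$ by a). Therefore $T_n\cap pT=p^{-n}I^{n+1}$. For $n=0$ this is the assertion about the kernel. Filter $T/pT$ by the images of the $T_n$. By a), the graded piece of degree $n\ge1$ is
\[
I^n/(I^{n+1}+pI^{n-1})=\bar I^n/\bar I^{n+1}\;,
\]
and these identifications respect products. Since $\bar I$ is a free right module, $\bar I^n$ is the $n$-th tensor power of $\bar I$ over $\bar F$. Tensoring with $D=\bar F/\bar I$ we see that $\bar I^n/\bar I^{n+1}$ is the $n$-th tensor power over $D$ of the bimodule $N=\bar I/\bar I^2$. Hence $\gr(T/pT)=T_D(N)$, and 2) applies.
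\end{proof}

\begin{lemma}\label{t3}
Let $T$ be a ring without $p$-torsion such that $\bar T=T/pT$ is a fir, with universal field of fractions $U$. Then $T\to U$ lifts to a homomorphism into a strict $p$-ring $S$ with $S/pS=U$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the set of square matrices over $T$ with full reduction, and let $T\to T_\Sigma$ be the universal homomorphism inverting them. The universal properties give $T_\Sigma/pT_\Sigma=U$. We claim that $p^i\notin p^{i+1}T_\Sigma$ for all $i\ge0$.

By 1), the left $\bar T$-module $U$ is the cokernel of an injective map $\bar\rho$ of free modules. Lift $\bar\rho$ to a map $\rho$ of free $T$-modules and let $M$ be its cokernel, so that $M/pM=U$. If $pa=\rho(b)$, then $b=pb'$ because $\bar\rho$ is injective, and so $a=\rho(b')$. Thus $M$ has no $p$-torsion, and $M/p^{i+1}M$ is a successive extension of $i+1$ copies of $U$. A matrix of size $r$ in $\Sigma$ acts bijectively on $U^r$, hence on $(M/p^{i+1}M)^r$. Consequently $T\to\End_\Z(M/p^{i+1}M)$ factors through $T_\Sigma$. This map kills $p^{i+1}$ but not $p^i$, which proves the claim.

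Since $U$ is a skew field, the non-zero surjections $p^i:U\to p^iT_\Sigma/p^{i+1}T_\Sigma$ are bijective. It follows that $S=\varprojlim_iT_\Sigma/p^iT_\Sigma$ is a strict $p$-ring with residue field $U$.
\end{proof}

The \emph{proof of theorem \ref{t1}} now consists in applying lemma \ref{t3} to the ring $T$ of lemma \ref{t2}. We obtain $F\subset T\to S$ and $D\subset T/pT\subset U=S/pS$.\qed

\begin{rems}
{\bf 1)} The definition of $S(D)$ involves no choices. Hence the automorphism group of $D$ acts on it.

\noindent{\bf 2)} The amount by which $D$ is enlarged is measured by $N=\bar I/\bar I^2$. For the presentation $\Z R\to R$ of a perfect commutative ring one has $\bar I=\bar I^2$ by \cite{CD1} Lemma 2 b). This is why no enlargement occurs there.
\end{rems}

A skew field is \emph{existentially closed} if every finite system of equations over it which is solvable in some larger skew field is solvable in it. Every skew field embeds into an existentially closed one, see \cite{C2} \S\,6.5.

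\begin{cor}\label{t4}
Every skew field of characteristic $p$ is contained in an existentially closed skew field which is the residue field of a strict $p$-ring.
\end{cor}

\begin{proof}
Start with $S_0=S(D)$. Given a strict $p$-ring $S_i$, embed its residue field $U_i$ into an existentially closed skew field $D_i$. The free product $F$ of $S_i$ and $\Z\langle D_i\rangle$ over $\Z$ is a direct sum of tensor powers of $S_i$ over $\Z$, so it is torsion free. Its reduction is a tensor ring over $U_i$. Theorem \ref{t1} for $F\to D_i$ gives a homomorphism $S_i\to S_{i+1}$ of strict $p$-rings with $U_i\subset D_i\subset U_{i+1}$. The $p$-adic completion of $\varinjlim S_i$ is a strict $p$-ring. Its residue field $\bigcup D_i$ is existentially closed.
\end{proof}

The \emph{free field} on a set $X$ over $\Q$ is the universal field of fractions of $\Q\langle X\rangle$.

\begin{theorem}\label{t5}
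Let $X$ be at most countable and let $f:\Z\langle X\rangle\to D$ be a homomorphism whose image generates the skew field $D$ of characteristic $p$. Then the free field on $X$ over $\Q$ has a discrete valuation with uniformizer $p$ whose ring contains $\Z\langle X\rangle$, whose residue field contains $D$, and whose residue map extends $f$.
\end{theorem}

\begin{proof}
Embed $D$ into the skew field of Malcev--Neumann series over $D$ on a free group of rank two, and apply theorem \ref{t1} to the latter. The residue field of the resulting ring $S$ satisfies no standard identity. Hence $L=S[1/p]$ has infinite dimension over its centre, which is infinite. For such a skew field, the specialization lemma of Amitsur and Cohn says that every full matrix $M$ over $\Q\langle X\rangle$ becomes invertible for some values $b\in L^X$ of the variables, see \cite{Am} and \cite{C2} \S\S\,6.2, 6.4.

The set $B\subset S^X$ of all lifts of $(f(x))_{x\in X}$ is completely metrizable. The subset $B_M$ of those $a\in B$ for which $M(a)$ is invertible over $L$ is open. To see that it is dense, let $a\in B$ and choose $b$ as above, equal to $a$ at the variables not occurring in $M$. Then $M(a+c(b-a))$ is a matrix over the principal ideal domain $L[c]$, with $c$ a central variable, and it is invertible at $c=1$. Bringing it to diagonal form, we see that it is invertible at all but finitely many $c\in\Q$. For $c=p^m$ and $m\to\infty$ we get points of $B_M$ converging to $a$.

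There are only countably many $M$. By Baire's theorem some $a$ lies in all $B_M$. It defines an embedding of the free field into $L$, and we restrict the valuation of $L$.
\end{proof}

\section{Construction and properties of a skew field which does not lift}
The enlargement in theorem \ref{t1} cannot be avoided.

\begin{theorem}\label{t6}
For every prime $p$ and every $n\ge1$ there is a skew field $D$ of characteristic $p$ with the following properties.\\
a) $D$ is not the residue field of a discrete valuation on any skew field of characteristic zero.\\
b) There is a flat $\Z/p^n$-algebra with reduction $D$. If $R$ is a flat algebra over a commutative local Artin ring $(V,\mm)$ with $R/\mm R\cong D$, then $p^n=0$ in $V$.
\end{theorem}

Let $E$ be a supersingular elliptic curve over a finite field $k_0$ of characteristic $p$ over which all its endomorphisms are defined. Then $\Oh_p=\End(E)\otimes\Z_p$ is the maximal order of the quaternion division algebra over $\Q_p$. Choose $u\in\End(E)$ whose image in the residue field $\F_{p^2}$ of $\Oh_p$ is not in $\F_p$. Put $v=1+p^{n-1}\Pi$, where $\Pi\in\End(E)$ is a prime element of $\Oh_p$. Both $u$ and $v$ have degree prime to $p$. Since $\Oh_p=\Z_p[u]\oplus\Z_p[u]\Pi$, they do not commute, and for $r\ge1$
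\begin{equation}\label{eq:1}
v\in\Z_p[u]+p^{r-1}\Oh_p\quad\Longleftrightarrow\quad r\le n\;.
\end{equation}
None of this changes if we add large multiples of $p^n$ to $u$ and $v$. The quotients $u/\bar u$ and $v/\bar v$ are then close to $1$ in their imaginary quadratic fields without being equal to $1$. So they are not roots of unity, and no positive power of $u$ or $v$ is rational. Thus we may assume
\begin{equation}\label{eq:2}
\deg u>1\qquad\text{and}\qquad u^mv^m\ne v^mu^m\quad\text{for all }m\ge1\;.
\end{equation}

Let $Y=\varprojlim E$, the limit being taken over the multiplications by integers prime to $p$. This is a geometrically integral group scheme over $k_0$, on which $u$ and $v$ act as automorphisms. Let $(P_1,P_2,Q)$ be the generic point of $Y^3$. Let $\Lambda$ be the free group on two letters $\alpha,\beta$, and take indeterminates $z_\lambda$ for $\lambda\in\Lambda$. We set
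\[
k=\text{the perfect closure of }k_0(P_1,P_2)(z_\lambda:\lambda\in\Lambda)\;,\qquad K=k(Q)\;.
\]
Thus $K$ is the function field of $Y_k$. Define $k_0$-automorphisms of $K$ by
\begin{align*}
\alpha&:(P_1,P_2,Q,z_\lambda)\longmapsto(uP_1,uP_2,uQ,z_{\alpha\lambda})\;,\\
\beta&:(P_1,P_2,Q,z_\lambda)\longmapsto(vP_1,vP_2,vQ,z_{\beta\lambda})\;.
\end{align*}
They commute with the group $\Theta\cong\Z^2$ of $k$-automorphisms $Q\mapsto Q+n_1P_1+n_2P_2$. Hence $\Gamma=\Theta\times\Lambda$ acts on $K$. On each level $E_k$ of the tower $Y_k$, the non-trivial elements of $\Theta$ are translations of infinite order. So $\Theta$ permutes the closed points of each level freely.

Fix a total order on $\Gamma$ invariant under left and right multiplication. Our example is the skew field of Malcev--Neumann series \cite{N}
\[
D=K((\Gamma))=\Big\{\sum_{\gamma\in\Gamma}a_\gamma\gamma\;:\;a_\gamma\in K\,,\ \{\gamma:a_\gamma\ne0\}\text{ well-ordered}\Big\}\;,\qquad\gamma a=\gamma(a)\gamma\;.
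\]
Let $\xi\in K$ be the first Weierstra\ss{} coordinate of the image of $Q$ in $E$. Then $K$ is separable algebraic over $k(\xi)$. In particular $[K:K^p]=p$ and $\Omega^1_K$ has dimension one.

\begin{lemma}\label{t7}
a) An element of $k$ fixed by $\alpha^m$ for some $m\ge1$ lies in $k_0$. We have $K^\Gamma=k_0$.\\
b) The element $x=z_1+\xi$ has trivial stabilizer in $\Gamma$.\\
c) We have $\bigcap_iK^{p^i}=k$. The only element of $K^\times$ which is an $m$-th power for all $m$ prime to $p$ is $1$.
\end{lemma}

\begin{proof}
a) The finite set of variables $z_\lambda$ on which such an element depends is stable under $\alpha^m$, hence empty. After raising it to a power of $p$, the element is therefore a rational function on some level $E\times E$ which is invariant under $(u^m,u^m)$. Pull-back by this map multiplies the intersection number of its polar divisor with the ample divisor $E\times0+0\times E$ by $\deg u^m>1$. So the function is constant. Moreover $K^\Theta=k$, since the finite set of poles of an invariant function on $E_k$ must be empty.

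b) Suppose that $(\theta,\lambda)$ fixes $x$. Looking at the variables $z$ we get $\lambda=1$. Looking at the pole of $\xi$ we then get $\theta=0$.

c) The closed points of $Y_k$ define valuations $K^\times\to\Z$, and an element outside $k$ has a non-zero value for one of them. This gives the first assertion, and shows that an element as in the second lies in $k$. After raising it to a power of $p$, it is a function on some $E^2\times\mathbb P^r$. The valuation of any prime divisor of this variety extends to $k$ with values in $\Z[1/p]$. Hence the function has trivial divisor and lies in $k_0$. As $k_0$ is finite and algebraically closed in $K$, it equals $1$.
\end{proof}

For $y\in K$ the operator $\ad y=[y,\cdot\,]$ on $D$ multiplies the coefficient of $\gamma$ by $y-\gamma(y)$. If $y$ has trivial stabilizer, its centralizer is therefore $K$. The centre of $D$ is $k_0$.

\begin{lemma}\label{t8}
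After composition with an inner automorphism, any automorphism $\sigma$ of $D$ preserves $K$, and $\sigma|_K$ normalizes $\Gamma$. If $\sigma^e$ is inner, then $\sigma^e|_K\in\Gamma$.
\end{lemma}

\begin{proof}
Let $\MM$ be the set of series supported on elements $\gamma>1$. By Neumann's lemma, for $b\in\MM$ any series $\sum_{i\ge0}w_i$ with $\operatorname{supp}w_i\subset(\operatorname{supp}b)^i$ defines an element of $D$. The binomial series thus shows that the elements of $1+\MM$ are $m$-th powers for all $m$ prime to $p$. Conversely, a non-zero series with this property has leading exponent $1$, by the structure of $\Gamma$, and leading coefficient $1$, by lemma \ref{t7} c).

Hence $\sigma$ preserves $\MM$ and the ring $K\oplus\MM=\{a:a\MM\subset\MM\}$. It induces an automorphism $\bar\sigma$ of the quotient $K$. The automorphisms induced in this way by inner automorphisms are exactly those of $\Gamma$. So $\bar\sigma$ normalizes $\Gamma$, and $y=\bar\sigma(x)$ has trivial stabilizer.

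Write $\sigma(x)=y+b$ with $b\in\MM$. The operator $\ad y$ is bijective on $\MM$ and preserves supports. Define $w_0=1$ and $w_{i+1}\in\MM$ by $[y,w_{i+1}]=-bw_i$. Then $w=\sum w_i$ satisfies $w^{-1}\sigma(x)w=y$. We may therefore assume that $\sigma(x)=y$. Taking centralizers gives $\sigma(K)=K$. Now $\sigma|_K=\bar\sigma$, and the remaining assertions follow.
\end{proof}

To find a lifting of $K$ inside a lifting of $D$ we imitate the theory of Cartan subalgebras. Let $R$ be a ring which is complete and separated for a filtration by ideals $R=J_0\supset J_1\supset\ldots$ with $J_iJ_j\subset J_{i+j}$. Suppose that $K$ is a subring of $R/J_1$, and let $Z$ be its centralizer in $\gr R$. A \emph{Cartan subring} is a closed subring $H\subset R$ with $\gr H=Z$.

\begin{lemma}\label{t9}
Assume that $\gr R=\Ker(\ad y)\oplus\Imm(\ad y)$ for every $y\in K$, and that $Z$ is the centralizer of finitely many elements $y_1,\ldots,y_s\in K$. Then Cartan subrings exist, contain the centre of $R$, and are conjugate under $1+J_1$. An element of $1+J_1$ which normalizes a Cartan subring belongs to it.
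\end{lemma}

\begin{proof}
For a lift $a\in R$ of $y_1$ put $R(a)=\{r:(\ad a)^ir\to0\}$. By the Leibniz rule this is a closed subring, and it contains $a$ and the centre. Each graded piece of $R$ is the direct sum of a part on which $\ad a$ is nilpotent and a part on which it is bijective. This property passes to extensions, hence to the quotients $R/J_j$, and taking the nilpotent part is exact. Therefore $\gr R(a)=\Ker(\ad y_1)$. Since the operators $\ad y$ commute, $R(a)$ satisfies the assumptions with $y_2,\ldots,y_s$. For $s=0$ the only Cartan subring is $R$. By induction, the first assertions follow once we show that any Cartan subring $H$ can be conjugated into $R(a)$.

Let $a'\in H$ lift $y_1$. As $y_1$ is central in $\gr H$, we have $H\subset R(a')$. Suppose that $a'\in R(a)+J_j$, which is true for $j=1$. By assumption there is $d\in J_j$ with $a'-[a,d]\in R(a)+J_{j+1}$. Then $(1+d)a'(1+d)^{-1}\in R(a)+J_{j+1}$. Passing to the limit, we may assume after a conjugation that $a'\in R(a)$. As $y_1$ is central in $\gr R(a)$, we get $R(a)\subset R(a')$. These rings have the same associated graded ring, so $R(a)=R(a')\supset H$.

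Finally let $h\in1+J_j$ normalize $H$, and let $m$ be the class of $h-1$ in $\gr^jR$. Conjugating a lift in $H$ of $y\in K$ by $h$ shows that $[y,m]\in Z$. Thus $(\ad y)^2m=0$, and so $[y,m]=0$. Hence $m\in Z$, and $h$ can be moved into $1+J_{j+1}$ by multiplying it with an element of $H\cap(1+J_j)$. In the limit we find $h\in H$.
\end{proof}

Suppose in addition that $R/J_1=D$, and fix a Cartan subring $H$. Conjugation by a lift of $\gamma\in\Gamma$ carries $H$ to a Cartan subring. Hence $\gamma$ has a lift $g_\gamma$ which normalizes $H$, and by the last assertion of the lemma $g_\gamma g_{\gamma'}g_{\gamma\gamma'}^{-1}\in H$. Thus \emph{$\Gamma$ acts on the centre of $H$}, compatibly with its action on $K$.

\begin{proposition}\label{t10}
a) If $D$ is the residue field of a discretely valued skew field of characteristic zero, then the action of $\Gamma$ on $K$ lifts to a commutative complete discretely valued field $\Zh$ of characteristic zero with residue field $K$.\\
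b) If $R$ and $V$ are as in theorem \ref{t6} b), then the action lifts to a $V$-linear action on a commutative flat $V$-algebra $H$ with $H/\mm H=K$.
\end{proposition}

\begin{proof}
a) Let $R$ be the completed valuation ring, filtered by the powers of its maximal ideal. Conjugation by a uniformizer $\pi$ induces an automorphism $\sigma$ of $D$. Some power $\sigma^e$ with $e\ge1$ is inner, because $p\ne0$ is central. After changing $\pi$ by a unit, lemma \ref{t8} shows that $\sigma$ preserves $K$, and that $\Gamma$ is normal of finite index in the group $\Gamma^+$ of automorphisms of $K$ generated by $\Gamma$ and $\sigma$. For $y\in K$ we have on $\gr^jR=D\pi^j$
\[
(\ad y)\Big(\sum a_\gamma\gamma\pi^j\Big)=\sum\big(y-\gamma\sigma^j(y)\big)a_\gamma\gamma\pi^j\;.
\]
The stabilizer of $x$ in $\Gamma^+$ is finite, so some finite subset of $K$ has trivial pointwise stabilizer. Hence lemma \ref{t9} applies. The ring $Z$ is spanned over $K$ by the $\gamma\pi^j$ with $\gamma\sigma^j|_K=1$, and is therefore a commutative polynomial ring in one variable over $K$. Thus a Cartan subring $H$ is the valuation ring of a complete discretely valued skew field $H[1/p]$ with residue field $K$, and $\gr H$ is commutative. This commutativity has two consequences.

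First, the usual Teichm\"uller limit $[c]=\lim a_i^{p^i}$ exists for $c\in k$ and is independent of the lifts $a_i\in H$ of $c^{1/p^i}$. Inner automorphisms of $H[1/p]$ act trivially on $K$, so $[c]$ is central.

Secondly, let $P$ be a polynomial with coefficients in $H$, written on the left, whose reduction has a simple root $c\in K$. Successive approximation gives a root $\tilde c\in H$ lifting $c$. If $a\in H$ commutes with the coefficients of $P$, then it commutes with $\tilde c$. For otherwise the leading term of $[a,P(\tilde c)]=0$ would be $\bar P'(c)$ times the leading term of $[a,\tilde c]$.

Take a maximal commutative subfield of $H[1/p]$ containing a lift of $\xi$. It is closed. Its residue field contains $k(\xi)$ by the first remark, and is then all of $K$ by the second. It also contains $p$, so by completeness $H[1/p]$ has finite dimension over it. Hence $H[1/p]$ satisfies a polynomial identity, and by Kaplansky's theorem it has finite dimension over its centre $\Zh$.

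It follows that $K$ is finite over the residue field of $\Zh$. By the second remark this extension is purely inseparable. As $[K:K^p]=p$, the residue field is $K^{p^b}$ for some $b\ge0$. We identify it $\Gamma$-equivariantly with $K$ by means of Frobenius.

b) Let $\kappa=V/\mm$. For the $\mm$-adic filtration, flatness gives $\gr R=D\otimes_\kappa\gr V$. Lemma \ref{t9} applies with $y_1=x$ and yields a $V$-subalgebra $H$ with $\gr H=K\otimes_\kappa\gr V$. Hence the filtration of $H$ is the $\mm$-adic one and $H$ is flat. Suppose that all commutators of $H$ lie in $\mm^jH$, with $j\ge1$. The commutator then induces an alternating biderivation $K\times K\to K\otimes_\kappa\gr^jV$. This vanishes because $\Omega^1_K$ has dimension one. By induction $H$ is commutative.
\end{proof}

We now recover the elliptic curve. The universal deformation $\Eh$ of $E$ is defined over $W(k_0)[[X]]$. Let $B$ be a commutative local Artin ring whose residue field $k'$ is a finite extension of $k$. The deformations of $E_{k'}$ over $B$ are the curves $\Eh_t$ for $t\in\mm_B$. Let $w\in\End(E)$ have degree prime to $p$. Its kernel is \'etale and lifts uniquely to $\Eh_t$. Hence there is a unique parameter $w\cdot t$ such that $w$ lifts to a homomorphism $\Eh_t\to\Eh_{w\cdot t}$. Integers act trivially, and $t\mapsto w\cdot t$ is given by an automorphism of $W(k_0)[[X]]$.

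Fix a subgroup $\Theta'\subset\Theta$ of finite index. A \emph{$\Theta'$-lifting} over $B$ is a commutative flat $B$-algebra $A$ with $A/\mm_BA=k'K$, together with a $B$-linear action of $\Theta'$ lifting the given one.

\begin{proposition}\label{t11}
To every $\Theta'$-lifting $A$ over $B$ one can attach an element $t(A)\in\mm_B$, compatibly with base change, with the following property. Let $g:(B_1,A_1)\to(B_2,A_2)$ be a $\Theta'$-equivariant isomorphism of pairs of rings. If its reduction extends $\alpha$, then $g(t(A_1))=u\cdot t(A_2)$. If its reduction extends $\beta$, then $g(t(A_1))=v\cdot t(A_2)$.
\end{proposition}

\begin{proof}
The scheme $Y_{k'}$ is a limit of finite \'etale covers of $E_{k'}$, so its cotangent complex is a free module of rank one. Its deformation theory is therefore that of a smooth curve, and is governed by the tangent sheaf $\Th$, see \cite{I} III \S\,2. Let $\Th_\eta$ be the constant sheaf of rational vector fields.

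Call a \emph{model} of $A$ a subsheaf of $B$-algebras of the constant sheaf $A$ on $Y_{k'}$ which is flat over $B$ and reduces to the structure sheaf. We claim that there is a unique $\Theta'$-invariant model. We use induction on the length of $B$. Let $\varepsilon\in\mm_B$ be non-zero with $\varepsilon\mm_B=0$, and consider the models of $A$ which lift the invariant model of $A/\varepsilon A$. Over an affine open set the latter has a flat lifting to $B$, unique up to isomorphism. Its embedding into $A/\varepsilon A$ lifts to $A$, and these lifts form a torsor under $\Th_\eta$. Two of them have the same image if and only if they differ by a section of $\Th$. Since $H^1(\Th_\eta/\Th)=0$, the models in question form a non-empty torsor under
\[
M=H^0(Y_{k'},\Th_\eta/\Th)\;.
\]
This module is the direct limit, over the levels of the tower, of the spaces of polar parts of vector fields on $E_{k'}$. Each of these is a direct sum indexed by the closed points, which $\Theta'$ permutes freely. So it is a free module over the Laurent polynomial ring $k'[\Theta']$ in two variables. The Koszul complex gives
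\[
H^0(\Theta',M)=H^1(\Theta',M)=0\;.
\]
Hence the torsor has exactly one fixed point, as claimed.

The invariant model is a flat deformation $\Yh$ of $Y_{k'}$. Put $\Yh_t=\varprojlim\Eh_t$. The map $H^1(E_{k'},\Th)\to H^1(Y_{k'},\Th)$ is bijective, because the transition maps have degree prime to $p$. By induction on the length of $B$ it follows that $\Yh\cong\Yh_t$ for some $t$.

Suppose that an isomorphism $\Yh_s\to\Yh_t$ lifts the automorphism defined by some $w$ as above. Its composition with the projection to $\Eh_t$ factors through a finite level. This gives a morphism $\Eh_s\to\Eh_t$ lifting $mw$ for some $m$ prime to $p$, and after a translation it is a homomorphism. Therefore $t=w\cdot s$. For $w=1$ we see that the parameter $t(A)$ of $\Yh$ is well defined.

By uniqueness, invariant models are compatible with base change and with $g$. Thus $g$ induces an isomorphism $\Yh_{t(A_2)}\to\Yh_{g(t(A_1))}$ which lifts $u$, respectively $v$. The formulas follow.
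\end{proof}

\begin{proof}[Proof of theorem \ref{t6} a)]
Suppose that the assertion is false, and let $\Zh$ be as in proposition \ref{t10}. The Teichm\"uller map embeds $W(k)$ canonically into $\Zh$, compare \cite{CD1}. The field $L_0=W(k)[1/p]$ is stable under $\Gamma$ and fixed pointwise by $\Theta$.

Let $L$ be a finite extension of $L_0$ in an algebraic closure $\bar\Zh$. The compositum $\Zh L$ is a factor of $\Zh\otimes_{L_0}L$, so a subgroup $\Theta'$ of finite index in $\Theta$ acts $L$-linearly on it. The residue field of $\Zh L$ is finite over $K$. Its separable part comes from a finite cover of some level $E_k$. The branch locus of this cover is finite and $\Theta'$-stable, hence empty. As $E$ is supersingular, every finite \'etale cover of $E_{\bar k}$ splits over $Y_{\bar k}$. The residue field of $\Zh L$ is therefore $(k'K)^{1/p^b}$ for some finite extension $k'$ of $k$ and some $b\ge0$.

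Since $\bigcap K^{p^i}=k$, Epp's theorem \cite{E} allows us to choose $L$ so that $\Zh L/L$ has ramification index one. Enlarging $L$ inside $\Zh L$, we may assume that its residue field is $k'$. We identify the residue field of $\Zh L$ with $k'K$ by Frobenius, which commutes with all field automorphisms. The quotients of $\Oh_{\Zh L}$ are then $\Theta'$-liftings over the Artinian quotients of $\Oh_L$. Proposition \ref{t11} gives in the limit a parameter $t\in\mm_L$. For a finite extension $L'$ of $L$, the ring $\Oh_{\Zh L}\otimes_{\Oh_L}\Oh_{L'}$ is a discrete valuation ring and hence equals $\Oh_{\Zh L'}$. So $L'$ gives the same $t$.

Extend $\alpha$ and $\beta$ to automorphisms of $\bar\Zh$. Apply proposition \ref{t11} to $\alpha:\Zh L'\to\Zh\alpha(L')$ with $L'=L\cdot\alpha^{-1}(L)$, and likewise to $\beta$. These maps commute with $\Theta'$, as one checks on $\Zh$ and on $L'$. We obtain
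\begin{equation}\label{eq:3}
\alpha(t)=u\cdot t\;,\qquad\beta(t)=v\cdot t\;.
\end{equation}

Let $P=\prod_j(X-t_j)\in W(k)[X]$ be the minimal polynomial of $t$ over $L_0$. The power series describing $u$ has coefficients in $W(k_0)$. Hence \eqref{eq:3} implies
\[
\alpha^m(P)=\prod_j(X-u^m\cdot t_j)\;.
\]
The rings $W(k_0)[[X]]/(p,X)^i$ are finite, so $u$ acts on each of them with finite order. For every $r$ there is consequently an $m\ge1$ with $\alpha^m(P)\equiv P\bmod p^r$. By lemma \ref{t7} a), all Witt components of the coefficients of $P$ lie in $k_0$.

Thus $P$ is fixed by $\alpha$ and $\beta$. By \eqref{eq:3}, both $u$ and $v$ permute its roots. Hence $u^m\cdot t=v^m\cdot t=t$ for some $m\ge1$. This means that $u^m$ and $v^m$ lift to endomorphisms of the elliptic curve $\Eh_t$ over $\Oh_L$. In characteristic zero the endomorphism ring of an elliptic curve is commutative. This contradicts \eqref{eq:2}.
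\end{proof}

\begin{proof}[Proof of theorem \ref{t6} b)]
The endomorphism $u$ acts on $\operatorname{Lie}E$ by some $a\in\F_{p^2}\setminus\F_p$, and on $H^1(E,\Oh_E)$ by $a^p$. On the tangent space of the deformation space it therefore acts by $c=a^{\pm(p-1)}\ne1$. By Hensel's lemma it has a unique fixed point in $pW(k_0)$, which we take as the origin of the coordinate $X$. The formal group of $\Eh_0$ is then the canonical lifting for $\Z_p[u]$. By \cite{G} Proposition 3.3, its endomorphism ring modulo $p^r$ is $\Z_p[u]+p^{r-1}\Oh_p$. The Serre--Tate theorem and \eqref{eq:1} now show that
\begin{equation}\label{eq:4}
v\cdot0\in p^nW(k_0)^\times\;.
\end{equation}

Let $R$ and $V$ be given, and let $H$ be as in proposition \ref{t10}. The field $\kappa=V/\mm$ lies in the centre $k_0$ of $D$. The Teichm\"uller map makes $H$ an algebra over the local Artin ring $B=W(k)\otimes_{W(\kappa)}V$. Comparing associated graded rings we see that $H$ is flat over $B$, so it is a $\Theta$-lifting. Its parameter $t\in\mm B$ satisfies \eqref{eq:3}.

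If $t\ne0$, a non-zero coordinate $\delta\in k$ of its leading term in $k\otimes_\kappa\gr V$ satisfies $\alpha(\delta)=c\delta$. Since $c$ is a root of unity, lemma \ref{t7} a) gives $\delta\in k_0$. Then $c=1$, a contradiction. So $t=0$, and $v\cdot0=\beta(0)=0$ in $B$. By \eqref{eq:4} we have $p^n=0$ in $B$, and hence in $V$.

It remains to lift $D$ modulo $p^n$. Consider $\Yh_0$ over $W_n(k)$, and let $A$ be its local ring at the generic point. By \eqref{eq:4}, both $u$ and $v$ act on $\Yh_0$. Together with the action of $\Lambda$ on $W_n(k)$ this lifts $\alpha$ and $\beta$ to $A$.

The surjection $\Yh_0(W_n(k))\to Y(k)$ has a kernel killed by a power of $p$. Multiplication by $p$ is bijective on $Y(k)$, since $k$ is perfect and $E$ is supersingular. Hence the surjection has a unique additive section. By its uniqueness, the translations by the resulting lifts of $P_1$ and $P_2$ commute with $\alpha$ and $\beta$. Thus $\Gamma$ acts on $A$, and $A((\Gamma))$ is a flat $\Z/p^n$-algebra with reduction $D$.
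\end{proof}

\begin{rem}
The proof of a) shows that the action of $\Gamma$ on the commutative field $K$ lifts to no commutative discretely valued field of characteristic zero with residue field $K$. It does lift to the noncommutative ring $S(K)$, whose residue field is larger.
\end{rem}

\end{document}
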